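\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Independence of WDVV deformations of associative algebras and the problem of Darboux transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The central system for continuous-discrete deformations of an associative algebra enlarged by one shift is solved in any dimension. It is always compatible, and it contains every Darboux transformation of the underlying linear problems. For the WDVV equations of any dimension $r\geq 3$ it is proved that a generic solution, with all its derivatives, is algebraically independent of any collection of solutions not equivalent to it. Hence no algebra, whatever its dimension, yields a nontrivial Darboux transformation between generic solutions at fixed flat coordinates. This settles a question of Konopelchenko. Moreover, any additional differential constraint of order $m$ on a generic solution leaves transcendence degree at most $mr(r-1)/2$. If the flat coordinates are allowed to move, an algebra of dimension $r+1$ carries a Darboux transformation.
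\end{abstract}

\section{Introduction}

The WDVV equations [1,2] and Dubrovin's theory of Frobenius manifolds [3,4] have shown that an integrable system can be read as the law by which the structure constants of an associative algebra vary with parameters.

A general form of this idea is due to Konopelchenko [5-7]. One starts with the table
\begin{equation}\label{table}
\mathbf{P}_{j}\mathbf{P}_{k}=C_{jk}^{l}(x)\mathbf{P}_{l},\qquad C_{jk}^{l}=C_{kj}^{l},\qquad j,k=0,\dots ,r-1,
\end{equation}
where $\mathbf{P}_0$ is the unit, and realizes the basis and the parameters $x^j$ in a Deformation Driving Algebra. The Heisenberg algebra leads to the linear problems
\begin{equation}\label{lin}
\partial_j\partial_k\Psi =C_{jk}^{l}\partial_l\Psi ,\qquad \partial_0\Psi =\Psi ,
\end{equation}
with $\partial_j=\partial/\partial x^j$. In terms of the matrices $(C_j)^l_k=C^l_{jk}$, their compatibility condition is the central system (CS)
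\begin{equation}\label{qcs}
\partial_kC_j-\partial_jC_k+[C_k,C_j]=0 .
\end{equation}
The Boussinesq (BSQ) and WDVV equations are among its reductions.

In [7] a shift $T$ of a discrete parameter was added to the basis. For the BSQ reduction, a particular solution of the CS for the resulting algebra of dimension $N=4$ was found to reproduce the Darboux transformation. For the WDVV reduction the compatibility of the same equations was doubted, and it was conjectured that a Darboux transformation should be sought among algebras with $N\geq 5$. The transformations of the WDVV and Darboux--Egorov equations built from wave functions in [8-12] do not decide this question, because they replace the flat coordinates by new ones.

In this paper the question is answered for every $r\geq 3$. We first solve the CS for $N=r+1$ completely. This extends the BSQ result of [7] to all systems (\ref{qcs}) and all their Darboux transformations. It also shows that the CS is compatible for the WDVV reduction, but that by itself it does not tie a solution to its shift. The real question is whether any further constraints, in any dimension $N$, can do so.

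Our main result is that they cannot. Call a semisimple WDVV solution $F$ generic if as many of its derivatives are algebraically independent as the equations allow. We prove that \emph{a generic $F$ is connected by an algebraic differential relation with other solutions $G_1,\dots,G_p$, in the same coordinates and with the same metric, only if some $G_i$ equals $\pm F$ up to a polynomial of degree at most three.} The $G_i$ need not be generic or semisimple, and the order and form of the relation are arbitrary. Darboux transformations, B\"{a}cklund transformations and superposition formulas are thereby excluded together. We also prove that a generic solution cannot be reached by solving linear or semilinear equations in the flat coordinates.

The closest earlier result known to us is Kowalski's theorem [13] that distinct differentially transcendental solutions of $u_t=uu_x$ have algebraically independent jets. Related statements are the independence of generic Painlev\'{e} transcendents [14] and the analysis of the heat equation in [15]. The equation $u_t=uu_x$ has one family of characteristics. The WDVV equations have $r(r-1)/2$ families, and the main step of our proof is to show that no differential expression can separate them. That B\"{a}cklund transformations respect characteristics is a classical principle [16]. We combine it with K\"{a}hler differentials [17] and with the symmetries of Chen, Kontsevich and Schwarz [18].

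Section 2 gives the general solution of the mixed CS. Sections 3 and 4 deal with the linearized WDVV equations, and section 5 with generic solutions. In section 6 the algebra is recovered from the characteristics. The main theorem is proved in section 7, and moving flat coordinates are treated in section 8. Two verifications are placed in the Appendix.

\section{General solution of the mixed central system}

All functions below are meromorphic in a polydisc of $\mathbb{C}^r$, which is replaced by a smaller one when necessary. The indices $i,j,k,l,p$ of tensors run from $0$ to $r-1$ and are summed when repeated. As subscripts of $F,f,\Psi,\Phi,\chi,\phi$ they denote derivatives.

Let $C_j(x,n)$, $n=0,1,2,\dots$, be any sequence of holomorphic solutions of (\ref{qcs}). Denote by $S_n$ the $r$-dimensional space of solutions of (\ref{lin}) at level $n$. Following [7], we supplement (\ref{table}) by
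\begin{equation}\label{ext}
\mathbf{T}\mathbf{P}_k=A_k^l\mathbf{P}_l+B_k\mathbf{T},\qquad \mathbf{T}^2=E^l\mathbf{P}_l+E\,\mathbf{T},
\end{equation}
where $A_0^l=0$ and $B_0=1$. With $A_k$ the column $(A_k^l)$, the multiplication matrices are
\begin{equation}\label{shape}
\widehat C_j=\begin{pmatrix}C_j&A_j\\0&B_j\end{pmatrix},\qquad
\widehat C_T=\begin{pmatrix}A_0&\cdots&A_{r-1}&(E^l)\\B_0&\cdots&B_{r-1}&E\end{pmatrix}.
\end{equation}
The mixed CS, equations (45) and (46) of [7], reads
\begin{align}
\partial_k\widehat C_j-\partial_j\widehat C_k+[\widehat C_k,\widehat C_j]&=0,\label{cs1}\\
\partial_j\widehat C_T+\widehat C_j\widehat C_T-\widehat C_T\,T\widehat C_j&=0,\label{cs2}
\end{align}
where $T$ replaces $n$ by $n+1$.

Consider the system $\partial_j\mathbf{y}=\mathbf{y}\widehat C_j$ near a regular point of its coefficients. Its solutions are the rows $\mathbf{y}=(\Psi_0,\dots,\Psi_{r-1},\Phi)$ such that
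\begin{equation}\label{pair}
\Psi\in S_n,\qquad \Phi_j=A_j^l\Psi_l+B_j\Phi .
\end{equation}
Equation (\ref{cs1}) says that the pairs $(\Psi,\Phi)$ form a space $\Lambda_n$ of dimension $r+1$. The pairs with $\Psi=0$ form at most a line, so $\Lambda_n$ projects onto $S_n$. Equation (\ref{cs2}) says that $\mathbf{y}\widehat C_T$ is a solution at level $n+1$. By (\ref{pair}) its first $r$ entries are the $\Phi_k$, whence $\Phi\in S_{n+1}$. A solution of the CS therefore determines the following data, which by analytic continuation do not depend on the chosen point:
\begin{itemize}
\item[(a)] subspaces $\Lambda_n\subset S_n\oplus S_{n+1}$ of dimension $r+1$ which project onto $S_n$;
\item[(b)] linear maps $\tau_n:\Lambda_n\to\Lambda_{n+1}$ such that the first component of $\tau_n(\Psi,\Phi)$ is $\Phi$.
\end{itemize}

Conversely, take such data. Let $g_n$ be the matrix whose rows $\mathbf{y}$ correspond to a basis of $\Lambda_n$, and let $g_n'$ correspond to the images of this basis under $\tau_n$. We may include a pair $(0,\varphi)$, $\varphi\neq0$, in the basis. Then $\det g_n$ is, up to sign, $\varphi$ times the Jacobian of a basis of $S_n$, so it is not zero. Put
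\[
\widehat C_j=g_n^{-1}\partial_jg_n,\qquad \widehat C_T=g_n^{-1}g_n' .
\]
These are pure gauge solutions of (\ref{cs1}), (\ref{cs2}), as in the discrete case [6]. The first $r$ columns of $\widehat C_j$ agree with (\ref{shape}) by (\ref{lin}). The $k$-th column of $g_n'$ is the last column of $\partial_kg_n$, so $\widehat C_T$ agrees with (\ref{shape}) as well. The two constructions are inverse to each other.

The subspaces (a) form a nonempty open set in a Grassmannian of dimension $r^2-1$. Since $\Lambda_{n+1}\to S_{n+1}$ is onto with one-dimensional kernel, the maps (b) form an affine space of dimension $r+1$. We have proved

\medskip
\textbf{Proposition 1.} The solutions of (\ref{cs1}), (\ref{cs2}) extending a given sequence $C_j(x,n)$ are in bijection with the data (a), (b). They exist for every sequence and depend on $r(r+1)$ constants for each $n$.
\medskip

In particular, the 24 equations for 12 unknowns listed in [7] are compatible under the WDVV reduction, for any two WDVV solutions at consecutive levels.

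Every $\Lambda_n$ consists of the pairs $(\Psi,L\Psi+\mu\varphi)$, $\mu\in\mathbb{C}$, for some linear map $L:S_n\to S_{n+1}$ and some nonzero $\varphi\in S_{n+1}$. The map $L$ is induced by a first-order differential operator, because an element of $S_n$ is determined by its gradient at any point. Conversely, any sequence of $L$ and $\varphi$ gives data (a), and one may let $\tau_n$ preserve $\mu$. Then $(T-L)\Psi=\mu\varphi$ with $\mu$ independent of $x$ and $n$. This gives

\medskip
\textbf{Corollary 1.} Every chain of differential operators $L$ taking $S_n$ into $S_{n+1}$ defines a deformation of the algebra (\ref{table}), (\ref{ext}). Its discrete linear problems are
\begin{equation}\label{fact}
\Big(\partial_j-\frac{\partial_j\varphi}{\varphi}\Big)(T-L)\Psi=0,\qquad
\Big(T-\frac{T\varphi}{\varphi}\Big)(T-L)\Psi=0 .
\end{equation}
The first of these factorizations holds for every solution of the CS.
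\medskip

A finite chain can be prolonged by $L=1$. As an example, take a Gelfand--Dickey operator $\mathcal{L}=\partial_1^r+\cdots$. The problems $\mathcal{L}\Psi=0$, $\Psi_j=(\mathcal{L}^{j/r})_+\Psi$ have the form (\ref{lin}), since the $\Psi_j$ are triangular combinations of the $\partial_1^j\Psi$. So Corollary 1 covers their Darboux--Crum transformations [20] of all orders. The BSQ result of [7] corresponds to $r=3$ and $L=\partial_1-\partial_1\ln\widetilde\Psi$ with $\widetilde\Psi\in S_n$.

\section{WDVV deformations and their linearization}

From now on $r\geq3$ and $\nu=r(r-1)/2$. Fix a constant nondegenerate symmetric form $\eta$. A \emph{solution} is a function $F$ such that
\begin{equation}\label{wdvv}
F_0=\tfrac12\eta_{jk}x^jx^k,\qquad C_{ij}^pF_{pkl}=C_{ik}^pF_{pjl},\qquad C_{jk}^l=\eta^{lp}F_{jkp}.
\end{equation}
The case considered in [7] is $r=3$ with
\begin{equation}\label{three}
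F=\tfrac12(x^0)^2x^2+\tfrac12x^0(x^1)^2+f(x^1,x^2),\qquad f_{222}=f_{112}^2-f_{111}f_{122}.
\end{equation}

We write $XY$ for the product of vectors, $e=\partial_0$ for the unit and $\epsilon=\eta(e,\cdot)$. If $\eta_{00}\neq0$, the isometry which fixes $e$ and equals $-1$ on $e^\perp$ carries the product of $F$ into that of the solution
\[
\overline F=\frac{\epsilon(x)\eta(x,x)}{\eta_{00}}-\frac{2\epsilon(x)^3}{3\eta_{00}^2}-F .
\]
A solution is \emph{equivalent} to $F$ if it differs by a polynomial of degree at most two from $F$ or, when $\eta_{00}\neq0$, from $\overline F$. For (\ref{three}) one has $\eta_{00}=0$, so equivalence means equality of the structure constants.

Let $F$ be semisimple. We recall the standard description [3,4]. The indices $a,b,c,d$ run from $1$ to $r$ and are summed only when indicated. There are canonical coordinates $u^a$ in which the fields $D_a=\partial/\partial u^a$ are the primitive idempotents, $e=\sum D_a$ and $\eta=\sum h_a^2(du^a)^2$. The rotation coefficients $\gamma_{ab}=D_bh_a/h_b$, $a\neq b$, satisfy the Darboux--Egorov system
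\begin{equation}\label{de}
\gamma_{ab}=\gamma_{ba},\qquad D_c\gamma_{ab}=\gamma_{ac}\gamma_{cb}\ \ (c\neq a,b),\qquad \sum_cD_c\gamma_{ab}=0 .
\end{equation}
It is the compatibility condition of
\begin{equation}\label{lax}
D_b\psi_a=\gamma_{ab}\psi_b\ \ (a\neq b),\qquad \sum_bD_b\psi_a=z\psi_a .
\end{equation}
If $\psi$ solves (\ref{lax}), then $\chi=\sum h_a\psi_a$ solves
\begin{equation}\label{chi}
\chi_{jk}=zC_{jk}^l\chi_l,\qquad \chi_0=z\chi .
\end{equation}
For each $j$ the functions $h_{aj}=h_a\partial_ju^a$ solve (\ref{lax}) with $z=0$. One has $h_{a0}=h_a$ and
\begin{equation}\label{frame}
\sum_ah_{aj}h_{ak}=\eta_{jk},\qquad \partial_j=\sum_a\frac{h_{aj}}{h_a}D_a,\qquad F_{jkl}=\sum_a\frac{h_{aj}h_{ak}h_{al}}{h_a}.
\end{equation}
Conversely, a solution of (\ref{de}) and a matrix $(h_{aj})$ with these properties and with all $h_{a0}\neq0$ define a solution $F$. Finally, (\ref{lax}) has formal solutions $\psi^1,\dots,\psi^r$ such that
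\begin{equation}\label{formal}
\psi^a_c=e^{zu^a}\big(\delta^a_c+O(z^{-1})\big),\qquad \sum_c\psi^a_c(z)\psi^b_c(-z)=\delta^{ab},
\end{equation}
where the bracket is a power series in $z^{-1}$ ([19], Proposition in section 1.3).

Put $\gamma_{ab}^{(s)}=D_a^s\gamma_{ab}$ for $a<b$. Let $\mathcal{R}_s$ be the $\mathbb{Q}$-algebra generated by the $\gamma_{ab}^{(t)}$ with $t\leq s$, and $\mathcal{R}_{-1}=\mathbb{Q}$. Applying $D_a^s$ to (\ref{de}), one finds by induction on $s$ that
\begin{equation}\label{jets}
D_c\gamma_{ab}^{(s)}\in\mathcal{R}_s\ \ (c\neq a,b),\qquad D_b\gamma_{ab}^{(s)}+\gamma_{ab}^{(s+1)}\in\mathcal{R}_s,
\end{equation}
and that every $D_c$ takes $\mathcal{R}_s$ into $\mathcal{R}_{s+1}$. We call $F$ \emph{free} if it is semisimple and the functions $\gamma_{ab}^{(s)}$, $a<b$, $s\geq0$, are algebraically independent over $\mathbb{Q}$. Free solutions are constructed in the Appendix for all $r$ and $\eta$.

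Let $\mathcal{M}$ be the field of meromorphic functions and $\mathcal{D}$ the ring of differential operators over $\mathcal{M}$. We write $\mathcal{D}_m$ for the operators of order at most $m$, and $\sigma_P(\xi)$ for the principal symbol of $P\neq0$. Dimensions are taken over $\mathcal{M}$. The linearization of (\ref{wdvv}) at $F$ is given by the operators $\partial_0$ and
\[
\mathcal{E}_{ijkl}=C_{ij}^p\partial_p\partial_k\partial_l+C_{kl}^p\partial_p\partial_i\partial_j-C_{ik}^p\partial_p\partial_j\partial_l-C_{jl}^p\partial_p\partial_i\partial_k .
\]
Let $I$ be the left ideal which they generate. The symbol of $\mathcal{E}$, contracted with vectors $X,Y,Z,V$, is
\begin{multline}\label{symb}
\xi(XY)\xi(Z)\xi(V)+\xi(ZV)\xi(X)\xi(Y)\\
-\xi(XZ)\xi(Y)\xi(V)-\xi(YV)\xi(X)\xi(Z).
\end{multline}
This formula does not require semisimplicity.

Put $\xi_a=\xi(D_a)$. For $X=Y=D_a$, $Z=D_b$, $V=D_c$ with distinct indices, (\ref{symb}) equals $\xi_a\xi_b\xi_c$. The symbol of $\partial_0$ is $\sum\xi_a$. Modulo these polynomials one has $\xi_a^2=-\sum_{b\neq a}\xi_a\xi_b$ and $\xi_a\xi_b^2=-\xi_a^2\xi_b$ for $a\neq b$. Hence the forms of degree $m\geq2$ are spanned by the $\xi_a^{m-1}\xi_b$ with $a<b$.

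Accordingly, we call an operator \emph{reduced} if it has the form
\[
P=q+\sum_{a<r}q_aD_a+\sum_{a<b}\sum_{s\geq1}q_{abs}D_a^sD_b .
\]
The reduced operators of order at most $m$, $m\geq1$, form a space of dimension
\[
H(m)=r+(m-1)\nu .
\]
The covectors $\alpha_{ab}=du^a-du^b$, $a\neq b$, will be called \emph{roots}. A reduced $P$ of order one has $\sigma_P(\alpha_{ar})=q_a$. A reduced $P$ of order $m\geq2$ has $\sigma_P(\alpha_{ab})=-q_{ab,m-1}$ for $a<b$. By induction on the order we obtain

\medskip
\textbf{Lemma 1.} Every operator in $\mathcal{D}_m$ is congruent modulo $I$ to a reduced operator in $\mathcal{D}_m$. The symbol of a nonzero reduced operator is different from zero at some root.

\section{Squared eigenfunctions}

In this section $F$ is free. Fix $a\neq b$ and put
\begin{equation}\label{phi}
\phi^{ab}=\sum_{c,d}h_ch_d\,\psi^a_c(z)\psi^b_d(-z).
\end{equation}
This is a product of solutions of (\ref{chi}) with the parameters $z$ and $-z$. Such products solve the linearized equations, so $I\phi^{ab}=0$; see [18] or the Appendix. We shall prove that no other operator annihilates $\phi^{ab}$.

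Introduce the series
\[
X_c=\frac{\psi^a_c(z)}{\psi^a_a(z)},\qquad Y_d=\frac{\psi^b_d(-z)}{\psi^b_b(-z)},
\]
so that $X_a=Y_b=1$. For $c\neq a$ equations (\ref{lax}) give
\[
zX_c=\gamma_{ca}-D_aX_c+X_c\sum_{d\neq a}\gamma_{ad}X_d .
\]
Write $X_c=\sum_{s\geq0}X_{c,s}z^{-s-1}$. Then, by induction and (\ref{jets}),
\begin{equation}\label{tri}
X_{c,s}-(-D_a)^s\gamma_{ca}\in\mathcal{R}_{s-1}.
\end{equation}
So, up to sign and to an element of $\mathcal{R}_{s-1}$, the coefficient $X_{c,s}$ is the generator $\gamma^{(s)}$ of the pair $\{c,a\}$. In the same way $Y_{d,s}$ corresponds to the pair $\{d,b\}$.

Denote by $Z_1,\dots,Z_{2r-3}$ the series $X_c$ with $c\neq a$ and $Y_d$ with $d\neq a,b$. They correspond to distinct pairs. Since $F$ is free, all their coefficients are algebraically independent over $\mathbb{Q}$.

It follows that the series themselves are algebraically independent over $\mathcal{M}[z]$. Indeed, let $\Pi(Z)=0$ be a nontrivial relation of least total degree. Some partial derivative of $\Pi$, say the first, is a nonzero polynomial, and by minimality it does not vanish on the series. A derivation of the abstract field $\mathcal{M}$ can be prescribed arbitrarily on an algebraically independent set. Hence there are derivations $\vartheta_0,\vartheta_1,\dots$ such that $\vartheta_s$ sends the $s$-th coefficient of $Z_1$ to $1$ and all the other coefficients of our series to $0$. Only finitely many elements of $\mathcal{M}$ occur in $\Pi$, so some nontrivial finite $\mathcal{M}$-linear combination $\vartheta$ of the $\vartheta_s$ annihilates all of them. Applying $\vartheta$ coefficientwise to $\Pi(Z)=0$ we get
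\[
\frac{\partial\Pi}{\partial Z_1}(Z)\cdot\vartheta Z_1=0 .
\]
Both factors are nonzero elements of the field $\mathcal{M}((z^{-1}))$, which is a contradiction.

Suppose now that
\begin{equation}\label{bil}
\sum_{c,d}M_{cd}\,\psi^a_c(z)\psi^b_d(-z)=0,\qquad M_{cd}\in\mathcal{M}[z].
\end{equation}
Then $\sum M_{cd}X_cY_d=0$. By (\ref{formal}) we also have $\sum X_cY_c=0$, which expresses the remaining series $Y_a$ as a polynomial in $Z_1,\dots,Z_{2r-3}$. By the independence just proved, the bilinear form $M$ vanishes on \emph{all} pairs of vectors with $X_a=Y_b=1$ and $\sum X_cY_c=0$. For a fixed $X$ these $Y$ span the hyperplane $\sum X_cY_c=0$. So every $X$ with $X_a=1$ is an eigenvector of the transpose of $M$. Therefore (\ref{bil}) holds only for scalar matrices $M$.

Let $P$ be a nonzero reduced operator of order $m$. By (\ref{lax}), $D_d\psi_c$ is $z\delta_{cd}\psi_c$ plus a combination of the components of $\psi$ with coefficients independent of $z$. Hence $P\phi^{ab}$ has the form of the left-hand side of (\ref{bil}), with
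\[
M_{cd}=h_ch_d\,\sigma_P(du^c-du^d)\,z^m+\text{lower powers of }z .
\]
By Lemma 1 this matrix has a nonzero off-diagonal entry. So $P\phi^{ab}\neq0$, and in particular $P\notin I$. Lemma 1 now shows that \emph{the annihilator of each $\phi^{ab}$ is exactly $I$.}

Take any operator $P\notin I$ of order $m$. Then $P\phi^{ab}=e^{z(u^a-u^b)}(\rho z^t+\cdots)$ with $\rho\neq0$, the dots standing for lower powers of $z$. For $Q$ of order $q$ we get
\[
QP\phi^{ab}=e^{z(u^a-u^b)}\big(\sigma_Q(\alpha_{ab})\,\rho z^{t+q}+\cdots\big).
\]
If $QP\in I$, then $\sigma_Q$ vanishes at all roots, since $a$ and $b$ were arbitrary.

By Lemma 1 such a $Q$ cannot be a nonzero reduced operator. Thus the image of $\mathcal{D}_sP$ in $\mathcal{D}/I$ has dimension at least $H(s)$. It lies in the image of $\mathcal{D}_{s+m}$, which has dimension $H(s)+m\nu$. Letting $s\to\infty$ we arrive at

\medskip
\textbf{Proposition 2.} Let $F$ be free. Then $I$ contains no nonzero reduced operator, and for every $P\notin I$ of order $m$:

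(a) if $Q\neq0$ and $QP\in I$, then $\sigma_Q$ vanishes at all roots;

(b) $\dim\mathcal{D}/(I+\mathcal{D}P)\leq m\nu$.

\section{Generic solutions and differential constraints}

By a \emph{differential field} we mean a subfield $K\subset\mathcal{M}$ which is closed under the $\partial_j$ and contains $K_*=\mathbb{Q}(\eta_{jk},x^j)$. The basic example is $K_0=\mathbb{C}(x)$. The field generated over $K$ by $g$ and all its derivatives is denoted by $K\langle g\rangle$.

Let $\Omega_K$ be the $\mathcal{M}$-space of K\"{a}hler differentials of $\mathcal{M}$ over $K$, with the differential $\delta$. We use three standard facts [17]. The rule $\partial_j(g\,\delta g')=(\partial_jg)\,\delta g'+g\,\delta(\partial_jg')$ makes $\Omega_K$ a $\mathcal{D}$-module. Functions are algebraically independent over $K$ if and only if their differentials are linearly independent. The kernel of $\Omega_K\to\Omega_{K\langle g\rangle}$ is $\mathcal{D}\,\delta g$.

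Let $F$ be semisimple, and let $t_m(F/K)$ be the transcendence degree over $K$ of its derivatives of orders $0,\dots,m$. Then $t_m(F/K)=\dim\mathcal{D}_m\delta F$. Applying $\delta$ to (\ref{wdvv}) gives $I\,\delta F=0$, so $t_m(F/K)\leq H(m)$ by Lemma 1.

\medskip
\textbf{Definition.} A semisimple solution $F$ is \emph{generic over $K$} if $t_m(F/K)=H(m)$ for all $m\geq1$. It is \emph{generic} if it is generic over $K_0$.
\medskip

Equivalently, no nonzero reduced operator annihilates $\delta F\in\Omega_K$. In that case the annihilator of $\delta F$ is $I$. For a generic $F$ and $K\supset K_0$, genericity over $K$ says precisely that the fields $K_0\langle F\rangle$ and $K$ are algebraically independent over $K_0$.

For equation (\ref{three}), genericity means that the derivatives $\partial_1^s\partial_2^tf$ with $t\leq2$ are algebraically independent over $K_0$. Semisimplicity then follows, because $C_1$ has the characteristic polynomial $\lambda^3-f_{111}\lambda^2-2f_{112}\lambda-f_{122}$. So $f$ is generic whenever its three Cauchy data on $x^2=0$ satisfy no algebraic differential relation over $\mathbb{C}(x^1)$.

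By (\ref{lax}), (\ref{frame}) and (\ref{jets}), for $m\geq3$ the derivatives of $F$ of order at most $m$ are rational over $K$ in the following quantities:
\begin{itemize}
\item the $r+\nu$ functions $F$, $F_j$, $F_{jk}$ with $j,k\geq1$;
\item the $h_{aj}$, of transcendence degree at most $\nu$ by the first equation (\ref{frame});
\item the $(m-3)\nu$ functions $\gamma_{ab}^{(s)}$ with $s\leq m-4$.
\end{itemize}
The three numbers add up to $H(m)$. Hence, if $F$ is generic over $K$, each of them is attained and $F$ is free.

On the other hand, let $F$ be free and $t_m(F/K)<H(m)$. Then $P\,\delta F=0$ for a nonzero reduced $P\in\mathcal{D}_m$. So $\mathcal{D}\,\delta F$ is a quotient of $\mathcal{D}/(I+\mathcal{D}P)$, and Proposition 2(b) applies. This proves

\medskip
\textbf{Proposition 3.} Let $K$ be any differential field.

(a) If $F$ is generic over $K$, then $F$ is free and the matrix $(h_{aj})$ has transcendence degree $\nu$ over $K$.

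(b) If $F$ is free and $t_m(F/K)<H(m)$ for one $m$, then $K\langle F\rangle$ has transcendence degree at most $m\nu$ over $K$.
\medskip

A single additional algebraic differential equation, with arbitrary functions as coefficients, thus removes all the functional freedom of a generic solution.

We next ask when the adjunction of a function $g$ can produce such an equation. Let $F$ be generic over $K$ but not over $K\langle g\rangle$. Then there is a nonzero reduced $P$ for which $\omega=P\,\delta F\in\Omega_K$ belongs to $\mathcal{D}\,\delta g$. Suppose that $Q\,\delta g=0$, where $Q\neq0$ has order $q$. We repeat the usual argument with good filtrations [21].

Put $W_s=\mathcal{D}_s\delta g$. Since $QP'\delta g=[Q,P']\delta g$ for every $P'$, we have $QW_s\subset W_{s+q-1}$. The graded module of $\mathcal{D}\omega$, filtered by $\mathcal{D}\omega\cap W_s$, is a submodule of a cyclic $\mathcal{M}[\xi]$-module and so is finitely generated. Lifting its generators and using induction on $s$, we find $s_1$ such that
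\[
\mathcal{D}\omega\cap W_s\subset\mathcal{D}_{s+s_1}\omega\quad\text{for all }s .
\]
Let $\omega\in W_{s_0}$. Then $Q^t\omega=Q'\omega$ with $Q'$ of order at most $s_0+s_1+t(q-1)$. For $t>s_0+s_1$ the operator $Q^t-Q'$ has the symbol $\sigma_Q^t$, and $(Q^t-Q')P\in I$. Proposition 2(a) now gives

\medskip
\textbf{Proposition 4.} Let $F$ be generic over $K$ but not over $K\langle g\rangle$. Then the symbol of every nonzero operator annihilating $\delta g\in\Omega_K$ vanishes at all roots of $F$.
\medskip

As a first application, \emph{every free solution is generic}. The $\partial_ju^a$ are eigenvalues of $C_j$, and $h_a^2=\eta(D_a,D_a)$. So the $\gamma_{ab}^{(s)}$ are algebraic over $K_*\langle F\rangle$, and for a free $F$ this field has infinite transcendence degree over $K_*$. By Proposition 3(b), $F$ is generic over $K_*$. A constant $g$ satisfies $D_1\delta g=0$, and $\sigma_{D_1}(\alpha_{12})=1$. By Proposition 4, genericity survives the adjunction of any finite set of constants, and hence of $\mathbb{C}$.

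\section{Characteristics and structure constants}

Let $F$ be semisimple and let $G$ be any solution of (\ref{wdvv}), with the product $X*Y$. Suppose that the symbols (\ref{symb}) formed with $*$ vanish at all roots of $F$. We shall determine $*$, working over the field $\mathcal{M}$.

Take in (\ref{symb}) $\xi=\alpha_{ab}$, $X=Y\in\ker\xi$ and $\xi(Z)=\xi(V)=1$. This gives $\xi(X*X)=0$. Put $\lambda_a=du^a$ and $q_a(X)=\lambda_a(X*X)$. Then the quadratic form $q_a-q_b$ is divisible by $\lambda_a-\lambda_b$.

Write $q_a=q_1+(\lambda_a-\lambda_1)l_a$ for $a\geq2$, with linear forms $l_a$. Restricting to $\lambda_a=\lambda_b$ we find $l_a-l_b=\kappa_{ab}(\lambda_a-\lambda_b)$. Summing over the sides of a triangle $a,b,c$ shows that all the $\kappa_{ab}$ have a common value $\kappa$. So $l_a-\kappa\lambda_a$ is independent of $a$. Consequently $q_a=\kappa\lambda_a^2+2\ell\lambda_a+\beta$ for all $a$, with one linear form $\ell$ and one quadratic form $\beta$. Since $\lambda_a(XY)=\lambda_a(X)\lambda_a(Y)$, this means that
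\[
X*Y=\kappa XY+\ell(X)Y+\ell(Y)X+\beta(X,Y)e .
\]

The form $\eta$ is invariant for both products. Therefore
\[
\ell(Y)\eta(X,Z)+\beta(X,Y)\epsilon(Z)=\ell(Z)\eta(X,Y)+\beta(X,Z)\epsilon(Y).
\]
For $Y,Z\in e^\perp$ this reads $\ell(Y)Z=\ell(Z)Y$. As $\dim e^\perp\geq2$, we get $\ell=\mu\epsilon$ for a scalar $\mu$. Taking $Y\in e^\perp$ and $\epsilon(Z)=1$, we then get $\beta=\mu\eta+\mu'\epsilon\otimes\epsilon$. Hence
\begin{equation}\label{star}
X*Y=\kappa XY+\mu\big(\epsilon(X)Y+\epsilon(Y)X+\eta(X,Y)e\big)+\mu'\epsilon(X)\epsilon(Y)e .
\end{equation}

Suppose first that $\eta_{00}=0$. The condition $X*e=X$ becomes $X=\kappa X+2\mu\epsilon(X)e$, so $\kappa=1$ and $\mu=0$. Choose $X$ with $\epsilon(X)=1$, and $Z\in e^\perp$ not proportional to $e$. Then
\[
0=(X*X)*Z-X*(X*Z)=\mu'\big(Z-\epsilon(XZ)e\big).
\]
Thus $\mu'=0$ and the two products coincide.

Suppose next that $\eta_{00}\neq0$. For $X,Y\in e^\perp$ let $X\bullet Y$ be the component of $XY$ in $e^\perp$. By (\ref{star}) and the invariance of $\eta$,
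\[
XY=X\bullet Y+\frac{\eta(X,Y)}{\eta_{00}}e,\qquad X*Y=\kappa X\bullet Y+\frac{\eta(X,Y)}{\eta_{00}}e .
\]
Associativity of the first product gives, on $e^\perp$,
\[
(X\bullet Y)\bullet Z-X\bullet(Y\bullet Z)=\frac{\eta(Y,Z)X-\eta(X,Y)Z}{\eta_{00}} .
\]
Associativity of the second gives the same identity with the left-hand side multiplied by $\kappa^2$. The right-hand side is not identically zero, because $\dim e^\perp\geq2$. So $\kappa=\pm1$, and $G$ has the same third derivatives as $F$ or $\overline F$. We have proved

\medskip
\textbf{Proposition 5.} If the symbols of the equations linearized at a solution $G$ vanish at all roots of a semisimple solution $F$, then $G$ is equivalent to $F$.

\section{Independence theorem and Darboux transformations}

Let $F$ be generic over a differential field $K\supset K_0$. We examine three ways of enlarging $K$.

First, let $K'$ be a differential field of finite transcendence degree over $K$. Then $K'\langle F\rangle$ has infinite transcendence degree over $K'$. By Proposition 3, $F$ is generic over $K'$.

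Second, let $G$ be a solution of (\ref{wdvv}). The operators $\mathcal{E}_{ijkl}$ formed with $G$ annihilate $\delta G$. If $F$ is not generic over $K\langle G\rangle$, then $G$ is equivalent to $F$ by Propositions 4 and 5.

Third, let $g$ satisfy a \emph{semilinear equation over $K$}. By this we mean that, for some operator $Q\in K[\partial_1,\dots,\partial_{r-1}]$ of order $q\geq1$, the function $Qg$ is rational over $K$ in the derivatives of $g$ of order less than $q$. Then $\delta g$ is annihilated by an operator with the symbol $\sigma_Q$. By Proposition 4, $F$ stays generic over $K\langle g\rangle$ provided that $\sigma_Q(\alpha_{12})\neq0$.

Suppose that $\sigma_Q(\alpha_{12})=0$, that is, $\sigma_Q$ vanishes at the covector with components $h_{20}h_{1j}-h_{10}h_{2j}$. Over the algebraic closure of $K$, the matrices satisfying the first equation (\ref{frame}) form two irreducible components of dimension $\nu$. They are exchanged by changing the sign of the third row. By Proposition 3(a) our relation holds on one component, and hence on both. Any non-isotropic covector $\xi$ with $\xi(e)=0$ is proportional to the first row of such a matrix. Permuting the other rows we can make $h_{20}\neq0$, and then the relation gives $\sigma_Q(\xi)=0$. These covectors are dense in the hyperplane $\xi(e)=0$, since $r\geq3$. So $\sigma_Q=0$, a contradiction.

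Each of the three steps preserves the hypothesis on $F$, so they can be repeated. This establishes the main result.

\medskip
\textbf{Theorem.} Let $F$ be a generic solution of the WDVV equations (\ref{wdvv}), $r\geq3$. Let $\mathbb{C}(x)=K_0\subset K_1\subset\dots\subset K_p$ be differential fields, each obtained from the preceding one by

(i) an extension of finite transcendence degree, or

(ii) the adjunction of a solution of (\ref{wdvv}) which is not equivalent to $F$, or

(iii) the adjunction of a solution of a semilinear equation.

\noindent Then $F$ is generic over $K_p$. In particular, for arbitrary solutions $G_1,\dots,G_p$ of (\ref{wdvv}), the fields $K_0\langle F\rangle$ and $K_0\langle G_1,\dots,G_p\rangle$ are algebraically independent over $K_0$ if and only if no $G_i$ is equivalent to $F$.
\medskip

The ``only if'' part is clear, since an equivalent solution generates the same field. Part (ii) excludes superposition formulas which produce a generic solution from inequivalent ones. Part (iii) shows that $F$ cannot be obtained by successively solving scalar linear or semilinear equations in $x^1,\dots,x^{r-1}$, such as the BSQ equation.

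We turn to Darboux transformations, understood in a wide sense. Say that a solution $G$ is a \emph{Darboux transform} of $F$ if $K_0\langle F,G\rangle$ has finite transcendence degree over $K_0\langle F\rangle$. This covers all algebraic expressions in the derivatives of $F$ and of finitely many wave functions, taken at any values of the spectral parameter. It also allows quadratures, exponentials, logarithms and finitely many pseudopotentials defined by algebraic equations. The BSQ transformation of [7] is of this kind.

If such a $G$ is not equivalent to $F$, the Theorem makes $K_0\langle G\rangle$ independent of $K_0\langle F\rangle$. Its transcendence degree over $K_0$ is then the same as over $K_0\langle F\rangle$. Hence we have

\medskip
\textbf{Corollary 2.} A Darboux transform $G$ of a generic solution $F$ is either equivalent to $F$, or is independent of $F$ and generates a differential field of finite transcendence degree over $\mathbb{C}(x)$. In particular, every generic Darboux transform of $F$ is equivalent to $F$.
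\medskip

This decides the question of [7]. Take an algebra of any dimension $N$, with any number of shifts, which contains (\ref{table}) in the WDVV gauge. At fixed values of the other parameters, $F$ and $TF$ are two solutions of (\ref{wdvv}) in the same variables. If $F$ is generic, no constraints on the remaining structure constants can impose an algebraic differential relation between them, unless they are equivalent. For equation (\ref{three}) equivalence means $TC_{jk}^l=C_{jk}^l$. So the passage to $N\geq5$ does not help.

One can also locate the difficulty met for $N=4$. The BSQ solution of [7] was found under the normalization $A_1^2=1$, denoted there by $a_3=1$. Equation (\ref{cs2}) contains
\[
\partial_jA_k^l+C_{jp}^lA_k^p+A_j^lB_k=A_p^l\,TC_{jk}^p,\qquad \partial_jB_k+B_jB_k=B_p\,TC_{jk}^p .
\]
For (\ref{three}) with $A_1^2=1$, the components $k=1$, $l=2$ give
\[
Tf_{111}=A_1^1+B_1-A_2^2,\qquad Tf_{112}=A_1^0+A_2^2B_1 .
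\]
Moreover $\partial_1Tf_{122}=\partial_2Tf_{112}$ and $\partial_2Tf_{122}=\partial_1T(f_{112}^2-f_{111}f_{122})$. Therefore the $A_k^l$, the $B_k$ and $Tf_{122}$ generate over $K_0\langle F\rangle$ a field closed under differentiation. The normalization thus forces $TF$ to be a Darboux transform of $F$, and Corollary 2 applies.

Genericity cannot be replaced by semisimplicity. The function
\[
F=\tfrac12(x^0)^2x^1+\tfrac16(x^0+x^2)^3+f(x^1)
\]
is a solution for every $f$, with a fixed metric, and it is semisimple if $f'''\neq0$. On this family $f\mapsto f'$ is a nontrivial transformation. We do not classify the transformations of such special families.

\section{Moving flat coordinates and a discrete WDVV deformation}

The obstruction disappears if the WDVV gauge at level $n+1$ is imposed in new coordinates. We show this with the Ribaucour transformation, which is known for Egorov nets [11,12]. It is written here in flat coordinates, where semisimplicity is not needed.

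Let $F$ be any solution and let $\widetilde\Psi$ solve (\ref{lin}). Its gradient $w$ satisfies $\partial_jw=C_jw$. Assume $\eta(w,w)\neq0$, let $\pi$ be the orthogonal projector onto $w$, and put $R=1-2\pi$. The $C_j$ are self-adjoint, so
\begin{equation}\label{proj}
\partial_j\pi=C_j\pi+\pi C_j-2\pi C_j\pi,\qquad C_j-2\partial_j\pi=RC_jR .
\end{equation}
Define new coordinates and a self-adjoint matrix by
\[
y=x-2\pi e=x-\frac{2\widetilde\Psi\,w}{\eta(w,w)},\qquad \Theta=(\eta^{lp}F_{pk})-2\pi .
\]
Write $C_X=X^jC_j$. By (\ref{proj}) the Jacobian matrix $J$ of $y(x)$ acts by $JX=RC_XRe$. We assume that it is invertible. This holds, for example, near a point where $\widetilde\Psi=0$, since $J=R$ there. Such initial data exist because $e^\perp$ contains non-isotropic vectors.

In the coordinates $y$, the derivative of $\Theta$ along $Y=JX$ is $C'_Y=RC_XR$. These operators commute and satisfy $C'_Ye=Y$. Hence $C'_YZ=C'_YC'_Ze=C'_ZY$. They are also self-adjoint, so $\eta(C'_YZ,V)$ is totally symmetric. It follows that $\Theta$ is the Hessian of a solution $F'(y)$ of (\ref{wdvv}).

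If $v$ is the gradient of a solution $\Psi$ of (\ref{lin}), then (\ref{proj}) gives
\[
\partial_j\big((1-\pi)v\big)=RC_jR\,(1-\pi)v .
\]
Therefore the function
\begin{equation}\label{rib}
L\Psi=\eta\big(e,(1-\pi)v\big)=\Psi-\widetilde\Psi\,\frac{\eta^{jk}\widetilde\Psi_j\Psi_k}{\eta^{jk}\widetilde\Psi_j\widetilde\Psi_k}
\end{equation}
solves the linear problems of $F'$ in the variables $y$. As in the BSQ case, $L\widetilde\Psi=0$. Since $y-x$ does not depend on $x^0$, these problems keep the form (\ref{lin}) when rewritten in the variables $x$, with the matrices
\begin{equation}\label{new}
TC_j=J^{-1}\big(\partial_jJ+RC_jRJ\big).
\end{equation}
Corollary 1 now yields

\medskip
\textbf{Proposition 6.} The transformation $F(x)\mapsto F'(y)$ is a discrete deformation of the algebra (\ref{table}), (\ref{ext}) of dimension $r+1$. The shifted structure constants are (\ref{new}), and the discrete linear problems are (\ref{fact}) with $L$ given by (\ref{rib}). For equation (\ref{three}) this algebra is four-dimensional.

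\section{Appendix}

\emph{Products of wave functions.} Let $\chi$ and $\chi'$ solve (\ref{chi}) with the parameters $z$ and $-z$, and let $v,v'$ be their gradients. Then $\phi=\chi\chi'$ satisfies $\phi_0=0$. Denote derivatives contracted with vectors by the corresponding subscripts. From (\ref{chi}),
\[
\chi_{XY}=zF_{X,Y,v},\qquad \chi_{XYZ}=zF_{X,Y,Z,v}+z^2\eta(v,XYZ).
\]
The Leibniz rule gives
\[
\phi_{XYZ}=F_{X,Y,Z,\zeta}+\eta(\theta,XYZ)+\big(F_{\Sigma X,Y,Z}+F_{X,\Sigma Y,Z}+F_{X,Y,\Sigma Z}\big),
\]
where
\[
\zeta=z(\chi'v-\chi v'),\qquad \theta=z^2(\chi'v+\chi v'),\qquad \Sigma X=z\big(\eta(v',X)v-\eta(v,X)v'\big).
\]
The equations $\mathcal{E}_{ijkl}\phi=0$ say that, at each point, the cubic form $\phi_{XYZ}$ is a first-order variation preserving associativity. This is true of each of the three terms. The first comes from a displacement of the point. The second comes from the associative product $(1+\varepsilon\theta)XY$. The third comes from an infinitesimal isometry, since $\Sigma$ is skew. These statements are linear in $\zeta$, $\theta$ and $\Sigma$, so they apply coefficientwise to the formal series (\ref{phi}).

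\medskip
\emph{Existence of generic solutions.} We use the standard loop group construction, cf.\ [12,22]. Take $r\times r$ matrices $\Gamma_s$, $s\geq1$, with zero diagonal, with $\Gamma_s^{t}=(-1)^{s+1}\Gamma_s$ and with entries bounded by $2^{-s}$. Require that the entries above the diagonals be algebraically independent over $\mathbb{Q}$, which is true of almost every choice. The loop $\Gamma(z)=\exp\sum\Gamma_sz^{-s}$ satisfies $\Gamma(-z)^{t}\Gamma(z)=1$.

Let $U=\mathrm{diag}(u^1,\dots,u^r)$. On $|z|=1$ consider the Birkhoff factorization
\[
e^{zU}\Gamma^{-1}=Y_-^{-1}Y_+,\qquad Y_-=1+Y_1z^{-1}+\cdots ,
\]
with $Y_+$ and $Y_-$ holomorphic and invertible inside and outside the circle, respectively. At $u=0$ it holds with $Y_-=\Gamma$ and $Y_+=1$. Hence it exists, is unique and is holomorphic in $u$ for small $u$ [23]. Uniqueness gives $Y_-(-z)^{t}Y_-(z)=1$, so $Y_1$ is symmetric.

Put $\psi=Y_-e^{zU}=Y_+\Gamma$. The two expressions show that $(D_a\psi)\psi^{-1}$ is entire in $z$ and equals $zU_a+[Y_1,U_a]$, where $U_a=D_aU$. So the columns of $\psi$ satisfy (\ref{lax}) and (\ref{formal}) with $\gamma_{ab}=(Y_1)_{ab}$, and $\gamma$ solves (\ref{de}).

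At $u=0$ the coefficient $X_{c,s}$ of section 4 equals $(\Gamma_{s+1})_{ca}$ plus a polynomial over $\mathbb{Q}$ in the entries of $\Gamma_1,\dots,\Gamma_s$. By (\ref{tri}) and induction, the $(s+1)\nu$ independent entries of $\Gamma_1,\dots,\Gamma_{s+1}$ are polynomials over $\mathbb{Q}$ in the $(s+1)\nu$ numbers $\gamma_{ab}^{(0)}(0),\dots,\gamma_{ab}^{(s)}(0)$. These numbers, and hence the functions $\gamma_{ab}^{(s)}$, are algebraically independent over $\mathbb{Q}$.

Finally, choose $h_{aj}(0)$ satisfying the first equation (\ref{frame}) with all $h_{a0}(0)\neq0$, and extend them by (\ref{lax}) at $z=0$. The resulting solution $F$ is free. By section 5 it is generic.

\section{References}

1. Witten E., On the structure of the topological phase of two-dimensional gravity, Nucl. Phys., B 340, 281-332 (1990).

2. Dijkgraaf R., Verlinde H. and Verlinde E., Topological strings in $d<1$, Nucl. Phys., B 352, 59-86 (1991).

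3. Dubrovin B., Integrable systems in topological field theory, Nucl. Phys., B 379, 627-689 (1992).

4. Dubrovin B., Geometry of 2D topological field theories, Lecture Notes in Math., 1620, 120-348 (1996).

5. Konopelchenko B.G., Quantum deformations of associative algebras and integrable systems, arXiv:0802.3022, 2008.

6. Konopelchenko B.G., Discrete, q-difference deformations of associative algebras and integrable systems, arXiv:0809.1938, 2008.

7. Konopelchenko B.G., Continuous-discrete integrable equations and Darboux transformations as deformations of associative algebras, arXiv:0809.3852, 2008.

8. Mironov A. and Morozov A., Covariance of WDVV equations, arXiv:hep-th/9712177, 1997.

9. Sergyeyev A., Infinite hierarchies of nonlocal symmetries of the Chen--Kontsevich--Schwarz type for the oriented associativity equations, arXiv:0806.0177, 2008.

10. Strachan I.A.B. and Stedman R., Generalized Legendre transformations and symmetries of the WDVV equations, arXiv:1610.05538, 2016.

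11. Liu Q.P. and Ma\~{n}as M., Reduced vectorial Ribaucour transformation for the Darboux-Egoroff equations, arXiv:solv-int/9805005, 1998.

12. Terng C.-L. and Wang E., Transformations of flat Lagrangian immersions and Egoroff nets, arXiv:math/0611063, 2006.

13. Kowalski P., A minimal type of Morley rank $\omega$ in a partial differential field, arXiv:2609.18730, 2026.

14. Nagloo J. and Pillay A., On the algebraic independence of generic Painlev\'{e} transcendents, Compos. Math., 150, 668-678 (2014).

15. S\"{u}er S., On subgroups of the additive group in differentially closed fields, J. Symbolic Logic, 77, 369-391 (2012).

16. Goursat E., Le probl\`{e}me de B\"{a}cklund, M\'{e}morial des Sciences Math\'{e}matiques, 6, Gauthier-Villars, Paris, 1925.

17. Johnson J., K\"{a}hler differentials and differential algebra, Ann. Math., 89, 92-98 (1969).

18. Chen Y., Kontsevich M. and Schwarz A., Symmetries of WDVV equations, arXiv:hep-th/0508221, 2005.

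19. Givental A., Semisimple Frobenius structures at higher genus, arXiv:math/0008067, 2000.

20. Matveev V.B. and Salle M.A., Darboux transformations and solitons, Springer-Verlag, Berlin, 1991.

21. Hotta R., Takeuchi K. and Tanisaki T., D-modules, perverse sheaves, and representation theory, Birkh\"{a}user, Boston, 2008.

22. van de Leur J., Twisted $GL_n$ loop group orbit and solutions of the WDVV equations, Int. Math. Res. Notices, no. 11, 551-573 (2001).

23. Pressley A. and Segal G., Loop groups, Oxford Univ. Press, 1986.

\end{document}
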